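\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\wE}{\widetilde{E}}
\DeclareMathOperator{\Ann}{Ann}

\title[The Abram--Kriz theorem]{A short proof of the Abram--Kriz theorem on equivariant complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Abram--Kriz description of the equivariant complex cobordism ring
$(MU_G)_*$ of a finite abelian group $G$ as a limit over chains of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Milnor and Quillen \cite{milnor,q}, the complex cobordism ring $MU_*$ is polynomial and
carries the universal formal group law. Its equivariant analogue $(MU_G)_*$, defined by tom Dieck \cite{td},
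is much harder to describe. For abelian $G$, it has long been known to be a free $MU_*$-module on generators
of even degree (L\"offler \cite{l}, Comeza\~na \cite{comezana}), but this does not determine the multiplication.

Kriz \cite{k} expressed the ring $(MU_{\Z/p})_*$ as a pullback. Presentations were found by Strickland
\cite{strick} for $\Z/2$ and by Sinha \cite{sinha} for the circle. Abram and Kriz \cite{ak} then treated all
finite abelian groups, replacing the pullback by a limit indexed by chains of subgroups. Their theorem is
reviewed in \cite{bc}, and the case of cyclic $p$-groups is discussed further in the appendix of \cite{hks}.
Hausmann \cite{h} has since given a description of another kind, by a universal property.

The proof in \cite{ak} first writes $MU_G$ as a homotopy limit. The difficulty is to pass from this to an
ordinary limit of coefficients. This is done by an induction on $|G|$ over a class of ``generalized $MU_G$'s''.
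It requires calculating the coefficients of these spectra, extending to them the completion theorem \cite{gm}
and results of Greenlees, and comparing the higher derived limits in two spectral sequences.

The purpose of this note is to give a proof which needs none of these steps. It has two parts. First, the
coefficients of $MU_G$ stay even when we localize and complete at Euler classes, one at a time and in any
order. The reason is that Landweber exactness over $MU_*$ bounds the Euler torsion, and is therefore inherited
at each stage. Second, the theorem holds for every $G$-spectrum with this evenness property. Here one Tate
square per character shows that the map to the limit is injective, and surjectivity follows from injectivity
for a cofiber. The one substantial result we quote is the theorem of L\"offler and Comeza\~na. The proof in
\cite{ak} uses its evenness assertion; we use the freeness as well, to know that $(MU_G)_*$ is Landweber exact.

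The tools are familiar ones. The Tate square is due to Greenlees and May \cite{gmt}, and combining it with
evenness is the method of \cite{k}. For the role of bounded torsion in completion, see \cite{gmd}. Landweber
exactness of Tate spectra is studied in \cite{ams}, and localization and completion at a single character are
discussed in \cite[Section 2]{bc}. The closest relative of our Lemma~\ref{lbound} is the factorization of Euler
classes modulo $(p,v_1,\dots,v_{n-1})$ of Hausmann and Meier \cite[Section 5]{hm}, from which Li
\cite[Section 3]{li} computes annihilators of Euler classes of characters of prime order. Our last diagram chase
is modeled on faithfully flat descent.

\section{Statement of the main result}
\label{sstate}

Throughout, $G$ is a finite abelian group, and $G$-spectra are indexed on a complete universe \cite{lms}.
We write $Y_*=\pi_*^GY$, and call $Y$ {\em even} if $Y_*$ vanishes in odd degrees.
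A family $\mf$ of subgroups has a classifying space $E\mf$, whose $K$-fixed points are contractible for
$K\in\mf$ and empty otherwise. The cofiber of $E\mf_+\to S^0$ is denoted by $\widetilde{E\mf}$.
Induction over the cells of $E\mf$ gives the standard fact that
\begin{equation}\label{evan}
E\mf_+\wedge Y\simeq *\simeq F(E\mf_+,Y)\quad\text{if $Y$ is $K$-contractible for all $K\in\mf$.}
\end{equation}

For $H\subseteq G$, let $E(G/H)$ be the classifying space of the family of subgroups of $H$, and let $\mf[H]$ be
the family of subgroups which do not contain $H$. Put
$$L_HY=F(E(G/H)_+,\widetilde{E\mf[H]}\wedge Y).$$
The maps $S^0\to\widetilde{E\mf[H]}$ and $E(G/H)_+\to S^0$ induce a natural map $\eta_H:Y\to L_HY$.

\begin{definition}[\cite{ak}]
Let $P(G)$ be the set of non-empty chains $S=\{H_1\subsetneq\dots\subsetneq H_k\}$ of subgroups of $G$, ordered by
inclusion. For a $G$-spectrum $X$, let $\Gamma_X$ be the functor on $P(G)$ given by
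$$\Gamma_X(S)=L_{H_k}\cdots L_{H_1}X,$$
where adding a subgroup $H$ to a chain acts by inserting $\eta_H$ in the corresponding place.
\end{definition}

The $\eta_H$ also give compatible maps $X\to\Gamma_X(S)$. Here is the result to be proved.

\begin{theorem}[Abram and Kriz \cite{ak}]
\label{tmain}
For every finite abelian group $G$, the canonical map
$$(MU_G)_*\longrightarrow\lim_{S\in P(G)}\Gamma_{MU_G}(S)_*$$
is an isomorphism of graded rings.
\end{theorem}

The map is a ring homomorphism, so only bijectivity is at issue. Abram and Kriz also write out presentations of
the individual rings $\Gamma_{MU_G}(S)_*$ and discuss smaller indexing posets. Those are separate statements,
which we neither use nor reprove.

We shall break $L_H$ into simpler functors. Let $G^*=\operatorname{Hom}(G,S^1)$. For $\alpha\in G^*$, regarded
as a complex representation, put
$$\ell_\alpha Y=S^{\infty\alpha}\wedge Y,\qquad c_\alpha Y=F(S(\infty\alpha)_+,Y).$$
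The unit sphere $S(\infty\alpha)$ is a model of $E(G/\ker\alpha)$, and $S^{\infty\alpha}$ is the cofiber of
$S(\infty\alpha)_+\to S^0$.

\begin{definition}
A {\em word} is a finite, possibly empty, composite of functors $\ell_\alpha$ and $c_\beta$, with
$\alpha,\beta\in G^*$. A $G$-spectrum $X$ is {\em persistently even} if $WX$ is even for every word $W$.
\end{definition}

For $A,B\subseteq G^*$ we have the words
$$\ell_AY=\Big(\bigwedge_{\alpha\in A}S^{\infty\alpha}\Big)\wedge Y,\qquad
c_BY=F\Big(\big(\prod_{\beta\in B}S(\infty\beta)\big)_+,Y\Big).$$
Let $H^\perp\subseteq G^*$ consist of the characters trivial on $H$, so that $H\subseteq K$ if and only if
$K^\perp\subseteq H^\perp$. Inspection of fixed points shows that the product defining $c_B$ is $E(G/H)$ for
$H=\bigcap_{\beta\in B}\ker\beta$. It also shows that for $A=G^*\smallsetminus H^\perp$, the smash product defining
$\ell_A$ is $\widetilde{E\mf[H]}$. Thus
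\begin{equation}\label{eword}
L_H=c_{H^\perp}\,\ell_{G^*\smallsetminus H^\perp}.
\end{equation}

In Section~\ref{scomp} we show that $MU_G$ is persistently even. In Section~\ref{sproof} we show that
$X_*\cong\lim\Gamma_X(S)_*$ for every persistently even $X$.

\section{Computation of the functors $\ell_\alpha$ and $c_\alpha$ on coefficients}
\label{scomp}

We use the following basic properties of equivariant cobordism for compact Lie groups \cite{td}. There are Thom
isomorphisms for complex representations, and hence Euler classes $u_\alpha\in(MU_G)_{-2}$ of characters, with
$u_1=0$. Group homomorphisms induce, contravariantly, maps of $MU_*$-algebras which preserve Euler classes. The
equivariant cobordism of a space with a free action is the ordinary cobordism of its orbit space, compatibly with
Euler classes. We write $R=(MU_G)_*$, and quote the theorem of L\"offler and Comeza\~na
\cite[Theorem 5.3]{comezana}:
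\begin{equation}\label{efree}
\text{$R$ is a free $MU_*$-module on generators of even degree.}
\end{equation}
Modules are graded and limits are formed degreewise. We omit degree shifts from exact sequences.

Let $[m](t)\in MU_*[[t]]$ be the $m$-series of the universal formal group law. For a prime $p$, let $v_n$ be the
coefficient of $t^{p^n}$ in $[p](t)$, and let $I_n=(v_0,\dots,v_{n-1})$. Thus $v_0=p$ and $I_0=0$. Recall (see
\cite{land}) that $v_0,v_1,\dots$ is a regular sequence in $MU_*$, and that
\begin{equation}\label{epser}
[p](t)\equiv v_nt^{p^n}+\text{higher terms}\pmod{I_n}.
\end{equation}
We call an $R$-module $M$ {\em Landweber exact} if $v_n$ acts injectively on $M/I_nM$ for all primes $p$ and all
$n\geq0$. This is the non-equivariant condition on the underlying $MU_*$-module. By \eqref{efree}, it holds for $R$.

Fix $\alpha\in G^*$ and put $u=u_\alpha$. For an $R$-module $N$, let
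$$\widehat N=\lim_k N/u^kN,\qquad \Ann_k(N)=\{x\in N\mid u^kx=0\}.$$
We say that $N$ has {\em bounded $u$-torsion} if $\Ann_{d+1}(N)=\Ann_d(N)$ for some $d$. In that case $u^d$ kills
every $\Ann_k(N)$. Hence the tower $\{\Ann_k(N)\}$, with multiplication by $u$ as its transition map, has
$\lim=\lim^1=0$.

\begin{lemma}
\label{lbound}
If $M$ is Landweber exact, then $M/I_nM$ has bounded $u$-torsion for all primes $p$ and all $n\geq 0$.
\end{lemma}

\begin{proof}
Let $m=|G|$ and $[m](t)=\sum a_it^i$. We claim that for every $d$,
\begin{equation}\label{erel}
\sum_{i\leq d}a_iu^i\in u^{d+1}R.
\end{equation}
Let $z$ be the identity character of $S^1$. The Gysin sequence of the free $S^1$-space $S((d+1)z)$ shows that
$u_z^{d+1}$ generates the kernel of
$$(MU_{S^1})_*\to MU^{-*}(\mathbb{C}P^d)=MU_*[t]/(t^{d+1}).$$
This map sends $u_z$ to $t$ and $u_{z^m}$ to $[m](t)$. So $u_z^{d+1}$ divides
$u_{z^m}-\sum_{i\leq d}a_iu_z^i$. Pulling back along $\alpha:G\to S^1$ gives \eqref{erel}, because $\alpha^m=1$.

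Now write $m=p^rs$ with $s$ prime to $p$. By \eqref{epser}, the lowest term of $[m](t)$ modulo $I_n$ is
$sv_n^bt^d$, where $d=p^{rn}$ and $b=\sum_{0\leq j<r}p^{jn}$. If $x\in M/I_nM$ and $u^{d+1}x=0$, then \eqref{erel} gives
$sv_n^bu^dx=0$. Here $v_n$ acts injectively on $M/I_nM$. So does $s$, since $M$ is torsion-free (for $n=0$) and
$p\in I_n$ (for $n>0$). Therefore $u^dx=0$.
\end{proof}

\begin{lemma}
\label{lexact}
If $M$ is Landweber exact, then so are $M[u^{-1}]$ and $\widehat M$.
\end{lemma}

\begin{proof}
The first assertion holds because localization is exact. For the second, put $N=M/I_nM$ and $N'=M/I_{n+1}M$.
The snake lemma, applied to multiplication by $u^k$ on $0\to N\xrightarrow{v_n}N\to N'\to0$, gives an exact
sequence of towers
$$\Ann_k(N')\to N/u^kN\xrightarrow{v_n}N/u^kN\to N'/u^kN'\to0.$$
Let $J_k$ be the image of the middle map. By Lemma~\ref{lbound}, all sufficiently long composites vanish in the
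first tower, and hence in its image. Thus $\widehat N\cong\lim J_k$. The transition maps of $\{J_k\}$ are onto,
so $\lim^1J_k=0$. It follows that
$$0\to\widehat N\xrightarrow{v_n}\widehat N\to\widehat{N'}\to0$$
is exact. By induction on $n$, the module $\widehat M/I_n\widehat M$ is the completion of $M/I_nM$, and $v_n$ acts
injectively on it.
\end{proof}

\begin{theorem}
\label{tcomp}
Let $Y$ be an $MU_G$-module spectrum such that $M=Y_*$ is even and Landweber exact. Then there are isomorphisms of
$R$-modules
$$(\ell_\alpha Y)_*\cong M[u^{-1}],\qquad (c_\alpha Y)_*\cong\widehat M,$$
and $Y$ is persistently even. In particular, $MU_G$ is persistently even.
\end{theorem}

\begin{proof}
Under the Thom isomorphisms, the inclusion $S^{k\alpha}\to S^{(k+1)\alpha}$ induces multiplication by $u$ in
$Y$-homology and in $Y$-cohomology. Passing to the colimit in homology gives the first formula. In cohomology, the
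cofiber sequences $S(k\alpha)_+\to S^0\to S^{k\alpha}$ give a short exact sequence of towers
$$0\to M/u^kM\to F(S(k\alpha)_+,Y)_*\to\Ann_k(M)\to0.$$
The left tower has surjective transition maps. The right one has $\lim=\lim^1=0$, by Lemma~\ref{lbound} with $n=0$.
So the middle tower has limit $\widehat M$ and vanishing $\lim^1$, and the Milnor sequence gives the second formula.

Since $u$ has even degree, these formulas and Lemma~\ref{lexact} show that the $MU_G$-modules $\ell_\alpha Y$ and
$c_\alpha Y$ again have even, Landweber exact coefficients. This holds for every $\alpha$, so the same is true of $WY$,
by induction on the length of the word $W$. The case $Y=MU_G$ is covered by \eqref{efree}.
\end{proof}

By \eqref{eword}, this also describes $\Gamma_{MU_G}(S)_*$. Starting from $R$, for $H=H_1,\dots,H_k$ in turn, one
inverts the $u_\alpha$ with $\alpha\notin H^\perp$ and then completes successively at the $u_\beta$ with
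$\beta\in H^\perp$.

\section{An example: $G=\Z/2$}

This section is not needed for the proof. Let $G=\Z/2$, with non-trivial character $\alpha$. Then
$L_{\{e\}}=c_\alpha$ and $L_G=\ell_\alpha$, and Theorem~\ref{tmain} is the pullback square of \cite{k}:
$$\xymatrix{
R\ar[r]\ar[d] & MU_*[u^{\pm1},u^{(1)},u^{(2)},\dots]\ar[d]\\
MU_*[[u]]/([2](u))\ar[r] & \big(MU_*[[u]]/([2](u))\big)[u^{-1}].
}$$
Here $u^{(i)}$ maps to the coefficient of $x^i$ in the formal sum of $x$ and $u$. The cofiber of
$MU_G\to L_{\{e\}}MU_G\times L_GMU_G$ is $\ell_\alpha c_\alpha MU_G$, a single word applied to $MU_G$. For general
$G$, we shall see that the corresponding cofiber is built from finitely many words.

This group also shows why Section~\ref{scomp} keeps track of more than evenness. Let $\sigma$ be the real sign
representation, and let $Y=EG_+\wedge S^{\sigma-1}\wedge MU_G$. Then $Y_j=\widetilde{MU}_{j+1}(\mathbb{R}P^\infty)$,
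so $Y$ is even. However, the Thom isomorphism for $\alpha=2\sigma$ gives
$c_\alpha Y\simeq F(EG_+,S^{1-\sigma}\wedge MU_G)$, so that
$(c_\alpha Y)_{-1}=\widetilde{MU}{}^2(\mathbb{R}P^\infty)\neq0$.

\section{Proof of the main theorem}
\label{sproof}

For a $G$-spectrum $X$, form the cofiber sequence
\begin{equation}\label{ecof}
X\xrightarrow{\ \eta\ }\prod_{H\subseteq G}L_HX\xrightarrow{\ q\ }C,
\end{equation}
where $\eta$ has components $\eta_H$.

\begin{proposition}
\label{pcof}
If $X$ is persistently even, then $C$ is persistently even and $\eta$ is injective on coefficients.
\end{proposition}

\begin{proof}
Words preserve cofiber sequences. Hence the class of persistently even spectra is closed under finite products and
extensions, as well as under applying words. By the octahedral axiom, the maps with persistently even cofiber are
closed under composition. We shall write $\eta$ as a composite of such maps.

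For any $Y$ and $\alpha$, the map $Y\to c_\alpha Y$ is an equivalence of $\ker\alpha$-spectra. By \eqref{evan}, it
becomes a $G$-equivalence on smashing with $S(\infty\alpha)_+$. So the fibers of $Y\to\ell_\alpha Y$ and of
$c_\alpha Y\to\ell_\alpha c_\alpha Y$ agree. This is the Tate square, which we write as a cofiber sequence
$$Y\to\ell_\alpha Y\times c_\alpha Y\to\ell_\alpha c_\alpha Y.$$
Take $Y=\ell_AX$ and apply $c_B$, where $\alpha\notin A\cup B$. We obtain a cofiber sequence
\begin{equation}\label{esplit}
c_B\ell_AX\to c_B\ell_{A\cup\{\alpha\}}X\times c_{B\cup\{\alpha\}}\ell_AX\to c_B\ell_\alpha c_\alpha\ell_AX,
\end{equation}
whose last term is persistently even.

List the characters of $G$ as $\alpha_1,\dots,\alpha_m$, and put
$$X^{(i)}=\prod_{A\amalg B=\{\alpha_1,\dots,\alpha_i\}}c_B\ell_AX.$$
Products of the sequences \eqref{esplit} give maps
$$X=X^{(0)}\to X^{(1)}\to\dots\to X^{(m)},$$
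each with persistently even cofiber. The components of the composite are the canonical maps $X\to c_B\ell_AX$, for
$A\amalg B=G^*$.

Given such a partition, let $H=\bigcap_{\beta\in B}\ker\beta$. Then $B\subseteq H^\perp$ and $c_B=F(E(G/H)_+,-)$.
If $B\neq H^\perp$, some $\alpha\in A$ is trivial on $H$. In that case $S^{\infty\alpha}$ is $H$-contractible, and
$c_B\ell_AX\simeq*$ by \eqref{evan}. The remaining factors are the $L_HX$, one for each subgroup $H$, by
\eqref{eword}. The composite is therefore $\eta$, and $C$ is persistently even.

Finally, $X$ and $C$ are both even, so the connecting map $C_{*+1}\to X_*$ is zero. Hence $\eta$ is injective on
coefficients.
\end{proof}

The limit over $P(G)$ imposes a condition for each pair $H\subsetneq K$. For all other pairs, the corresponding
condition is automatic.

\begin{lemma}
\label{lpairs}
If $H$ is not a proper subgroup of $K$, and $x_H\in(L_HX)_*$, $x_K\in(L_KX)_*$ are any elements (the same element
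if $H=K$), then
\begin{equation}\label{epair}
\eta_K(x_H)=(L_K\eta_H)(x_K)\quad\text{in }(L_KL_HX)_*.
\end{equation}
\end{lemma}

\begin{proof}
If $H\not\subseteq K$, then $\widetilde{E\mf[H]}$ is $K$-contractible, and hence so is $L_HX$. Thus
$L_KL_HX\simeq*$ by \eqref{evan}.

If $H=K$, we use the usual argument for a Bousfield localization. Put $E=E(G/H)$ and $\wE=\widetilde{E\mf[H]}$.
By adjunction and \eqref{evan}, there are isomorphisms
$$[Z,L_HY]^G\cong[E_+\wedge Z,\wE\wedge Y]^G\cong[\wE\wedge E_+\wedge Z,\wE\wedge Y]^G,$$
natural in $Z$. The map $\eta_H$ is the composite $X\to\wE\wedge X\to F(E_+,\wE\wedge X)$. Again by \eqref{evan},
the first arrow becomes an equivalence on smashing with $\wE$, and the second on smashing with $E_+$. Therefore
precomposition with $\eta_H$ is a bijection
$$[L_HX,L_HY]^G\to[X,L_HY]^G$$
for every $Y$. The two maps $\eta_H,\,L_H\eta_H:L_HX\to L_HL_HX$ agree after this precomposition, by naturality.
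So they are homotopic.
\end{proof}

\begin{theorem}
\label{tgen}
If $X$ is persistently even, then $X_*\to\lim_{S\in P(G)}\Gamma_X(S)_*$ is an isomorphism.
\end{theorem}

\begin{proof}
Injectivity follows from Proposition~\ref{pcof}. Every chain contains a one-element chain, so an element of the limit
is determined by its components $x_H\in(L_HX)_*$. It thus suffices to show that $x=(x_H)_H$ lies in the image of
$\eta$. By \eqref{ecof}, this means that $q(x)=0$.

Equation \eqref{epair} holds for $H\subsetneq K$ by the definition of the limit, and for all other pairs by
Lemma~\ref{lpairs}. Since $L_K$ preserves finite products, these equations say that
$$\eta_K(x)=(L_K\eta)(x_K)\quad\text{in }\Big(L_K\prod_HL_HX\Big)_*.$$
Consequently, for every subgroup $K$,
$$\eta_K(q(x))=(L_Kq)(\eta_K(x))=L_K(q\circ\eta)(x_K)=0.$$
But $C$ is persistently even, so Proposition~\ref{pcof} applies to $C$ itself. It shows that
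$C_*\to\prod_K(L_KC)_*$ is injective. Hence $q(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Theorem~\ref{tcomp}, we may take $X=MU_G$ in Theorem~\ref{tgen}.
\end{proof}

The same two theorems give the limit formula for every $MU_G$-module spectrum whose coefficients are even and
Landweber exact over $MU_*$.

\end{document}
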